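\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Br}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\ass}{\mathfrak{ass}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\ib}{\mathfrak{t}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\TAut}{\operatorname{TAut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
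\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Kashiwara--Vergne solutions from braids, one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dancso, Halacheva, Laplante-Anfossi, Robertson and Singh showed that a homomorphic expansion of the moperad of parenthesized braids with a frozen strand restricts to a symmetric Kashiwara--Vergne (KV) solution. We give a short proof. The Jacobian of the inverse of the restriction is invariant under braiding, and it changes by one explicit term when a strand is added. These two facts force the second KV equation. The argument needs no twist equation, no centralizers in Drinfeld--Kohno Lie algebras, and no calculation with associators. It yields the genus zero KV solutions of all arities at the same time.
\end{abstract}

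\maketitle

\section*{Introduction}

The Kashiwara--Vergne (KV) problem \cite{KV78} concerns the difference between the Baker--Campbell--Hausdorff series and ordinary addition. It was first solved by Alekseev and Meinrenken \cite{AM06}. In the form given to it in \cite{AT12,AET10}, it asks for an automorphism $F$ of the completed free Lie algebra on $x_1,x_2$ which sends each generator to a conjugate of itself and satisfies
\[
F(e^{x_1}e^{x_2})=e^{x_1+x_2},\qquad J(F)=\tr\bigl(h(x_1+x_2)-h(x_1)-h(x_2)\bigr)
\]
for some power series $h$. Here $J$ is the non-commutative Jacobian. Alekseev and Torossian \cite{AT12} obtained solutions from Drinfeld associators, and Alekseev, Enriquez and Torossian \cite{AET10} found a closed formula for them. Dancso, Halacheva, Laplante-Anfossi, Robertson and Singh \cite{DHLRS} then placed this formula in the setting of moperad maps from parenthesized braids with a frozen strand to chord diagrams.

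\smallskip
\textbf{Main results.}
We give a new proof of the main theorem of \cite{DHLRS}, which is Theorem~4.11 there.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $(\varphi^1,\varphi)\colon\PaB^1_\K\to\CD^+$ be a moperad homomorphic expansion with $\mu=1$. Its restriction to the free group $\F_2\subset\Aut(0(12))$ is a tangential automorphism $F$, and $F$ is a symmetric KV solution.
\end{thm*}

The same proof shows that the restriction $F_{0w}$ to $\F_n\subset \Aut(0w)$ is a KV solution of type $(0,n+1)$, for each parenthesization $w$ of $1\cdots n$. A separate short argument (Theorem~\ref{thm:operad}) shows that these solutions are operadically generated by $F$. This recovers \cite[Theorem~4.14]{DHLRS} as well.

The difficulty lies in the equation for $J(F)$. We handle it by studying $c_n=J(F_p^{-1})$, where $F_p$ is the restriction of the expansion at an \emph{arbitrary} parenthesization $p$ of $01\cdots n$. By functoriality, $c_n$ is independent of $p$ and invariant under the Artin action of the braid group. We may therefore compute $c_3$ at $(0(12))3$, where $F_p$ is visibly a product of two factors. In the variables $X_i=e^{x_i}$ the result is
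\[
c_3=c(X_1,X_2)+c(X_1X_2,X_3),\qquad c=c_2.
\]
Invariance of this expression under one crossing is a functional equation for $c$, which is solved by differentiating once.

\smallskip
\textbf{Earlier proofs.}
The shortest earlier proof we know is that of \cite{AET10}, which \cite{DHLRS} follows. It has three stages.
\begin{enumerate}[label=(\roman*)]
\item A composition formula for the $F_{0w}$ is established (\cite[Theorem~30]{AET10}, \cite[Theorem~4.6]{DHLRS}), using a description of the centralizer of $t_{ij}$ in the Drinfeld--Kohno Lie algebra \cite[Proposition~51]{AET10}.
\item This gives the twist equation $f\,F^{12,3}F^{1,2}=F^{1,23}F^{2,3}$, where $f$ is the associator. In \cite[Proposition~4.8]{DHLRS} it is checked on each generator with the mixed pentagon and hexagon relations.
\item The twist equation yields a $2$-cocycle condition on the Jacobian, and a cohomology computation \cite[Theorem~2.8]{AT12} finishes the argument.
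\end{enumerate}
In \cite{DHLRS}, symmetry is then deduced from \cite[Propositions~8.5 and~9.3]{AT12}. A longer route passes through the formality of the Goldman--Turaev Lie bialgebra \cite{Mas18,BDHLS,Tan25} and its relation to the KV problem \cite{AKKN18,AKKN20}.

Our proof dispenses with (i) and (ii), replaces (iii) by a direct integration, and reads symmetry off a single crossing. Several ingredients are inherited. The plan of showing that a Jacobian is a cocycle, and hence a coboundary, is due to \cite{AT12,AET10}. The automorphisms $F_p$, their behavior under a change of parentheses, the vanishing of $J$ on braids and chord diagrams, and the use of the multiplicative form of the cocycle condition all come from \cite{AET10}. The differentiation in Lemma~\ref{lem:solve} is a variant of the one in the proof of \cite[Theorem~2.8]{AT12}. What is new here is the derivation of the functional equation from Lemmas~\ref{lem:invariance} and~\ref{lem:strand}.

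\smallskip
\textbf{Convention.}
The field $\K$ has characteristic zero. Graded algebras are completed by degree, and maps between them are continuous. Products of braids and of chord diagrams are written in the order of composition, from right to left. In \cite{DHLRS} braid words are read in the other direction. Turning diagrams upside down, which reverses Artin words, passes between the two conventions and preserves properties (M1)--(M4) below.

\smallskip
\textbf{Plan of the paper.}
Sections~\ref{sec:moperad} and~\ref{sec:KV} contain the definitions and the standard facts that we use. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:operad}, which the main theorem does not need, treats operadic composition.

\section{Moperad expansions: braids with a frozen strand}\label{sec:moperad}

This section describes the two moperads and lists the properties of a map between them that enter the proof. Full definitions can be found in \cite{CG20} and \cite[Section~2]{DHLRS}.

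\subsection{Parenthesized braids with a frozen strand}
Number the positions of the strands in $\Br_{n+1}$ from $0$ to $n$, and let $\beta_i$ be the Artin generator which crosses positions $i$ and $i+1$. An object of the groupoid $\PaB^1(n)$ is a fully parenthesized ordering of the labels $0,\dots,n$ in which $0$ comes first, such as $0(12)$ or $(02)1$. A morphism $p\to q$ is a braid leading each label of $p$ to the same label of $q$. The parentheses impose no condition, so a pure braid is an automorphism of every object. The moperad operations insert braids into strands, using the blackboard framing.

The pure braids
\[
X_1=\beta_0^2,\qquad X_{i+1}=\beta_iX_i\beta_i^{-1}\quad(1\le i<n)
\]
generate a free group $\F_n$. For $i\geq 1$, conjugation by $\beta_i$ acts on it by Artin's automorphism
\begin{equation}\label{eq:artin}
A_i\colon\quad X_i\mapsto X_{i+1},\qquad X_{i+1}\mapsto X_{i+1}^{-1}X_iX_{i+1},\qquad X_k\mapsto X_k\quad(k\ne i,i+1).
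\end{equation}
Replacing the strand in position $1$ by $n$ parallel strands acts on $\F_2$ by
\begin{equation}\label{eq:cable}
X_1\mapsto X_1\cdots X_n,\qquad X_2\mapsto X_{n+1}.
\end{equation}
Indeed, $X_2$ becomes $(\beta_n\cdots\beta_1)\beta_0^2(\beta_n\cdots\beta_1)^{-1}$, which is $X_{n+1}$ by definition. The braid $X_1$ becomes $(\beta_0\cdots\beta_{n-1})(\beta_{n-1}\cdots\beta_0)$. This equals $X_1\cdots X_n$, because $X_{k+1}=(\beta_{k-1}\cdots\beta_0)^{-1}\beta_k^2(\beta_{k-1}\cdots\beta_0)$ and the product telescopes.

\subsection{Chord diagrams and expansions}
The Drinfeld--Kohno Lie algebra $\ib_n^+$ has generators $t_{ij}=t_{ji}$ for $0\le i\ne j\le n$. Its relations are $[t_{ij},t_{ik}+t_{jk}]=0$ and $[t_{ij},t_{kl}]=0$, for distinct indices. The elements $x_i=t_{0i}$ freely generate a Lie subalgebra $\lie_n$, which is an ideal \cite[Section~5]{Dr}. The groups $\CD^+(n)=\exp(\ib_n^+)$, viewed as groupoids with one object, form the moperad of chord diagrams.

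Fix a moperad homomorphic expansion $(\varphi^1,\varphi)\colon\PaB_\K^1\to\CD^+$ with $\mu=1$. It provides functors $\varphi^1\colon\PaB^1(n)\to\exp(\ib_n^+)$ with the following properties. The first three are instances of the definition of a moperad map.
\begin{enumerate}[label=(M\arabic*)]
\item \emph{Relabeling.} The functor $\varphi^1$ commutes with permutations of the labels $1,\dots,n$.
\item \emph{Adding a strand.} The operation $\id_{(01)}\circ_0(-)$ adds a straight strand on the right, outside all parentheses. It leaves the value of $\varphi^1$ unchanged, under the inclusion $\ib_n^+\subset\ib_{n+1}^+$.
\item \emph{Cabling.} For $i\ge1$, the operation $(-)\circ_i\id_w$ replaces the strand labeled $i$ by parallel strands, parenthesized as $w$. If $I$ is their set of labels, then it changes the value of $\varphi^1$ by the substitution $t_{ki}\mapsto\sum_{a\in I}t_{ka}$, the other labels being renumbered. The case $I=\emptyset$ is deletion of the strand.
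\item \emph{Normalization $\mu=1$.} The morphism $\beta_0^2\colon 01\to01$ has value $e^{t_{01}}$, and $\beta_1\colon0(12)\to0(21)$ has value $e^{t_{12}/2}$.
\end{enumerate}
Write $\varphi^1_p(X)$ for the value on a pure braid $X$ regarded as an automorphism of $p$. For any morphism $\alpha\colon p\to q$, functoriality gives
\begin{equation}\label{eq:functor}
\varphi^1_q(\alpha X\alpha^{-1})=\varphi^1(\alpha)\,\varphi^1_p(X)\,\varphi^1(\alpha)^{-1}.
\end{equation}

\section{Genus zero Kashiwara--Vergne solutions}\label{sec:KV}

We now recall the KV equations and record two immediate properties of the Jacobian.

Let $\ass_n=\K\langle\langle x_1,\dots,x_n\rangle\rangle$, and let $\tr\colon\ass_n\to\cyc_n=\ass_n/[\ass_n,\ass_n]$ be the projection to cyclic words. A \emph{tangential derivation} $u=(a_1,\dots,a_n)\in\tder_n$ is given by $u(x_i)=[x_i,a_i]$ with $a_i\in\lie_n$. We always choose $a_i$ with no linear term in $x_i$, which makes it unique. The group $\TAut_n=\exp(\tder_n)$ of \emph{tangential automorphisms} consists of all substitutions $x_i\mapsto f_ix_if_i^{-1}$ with $f_i\in\exp(\lie_n)$. Its product is composition, and it acts on $\cyc_n$.

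Define $\partial_i$ by $a=a_0+\sum_i\partial_i(a)x_i$ with $a_0\in\K$. The \emph{divergence} and the \emph{Jacobian} are
\begin{equation}\label{eq:J}
j(u)=\tr\sum_i\partial_i(a_i)x_i,\qquad J(e^u)=\sum_{k\ge0}\frac{u^k\cdot j(u)}{(k+1)!}.
\end{equation}
They are $1$-cocycles \cite[Proposition~3.20 and Section~5]{AT12}:
\begin{equation}\label{eq:cocycle}
j([u,v])=u\cdot j(v)-v\cdot j(u),\qquad J(GH)=J(G)+G\cdot J(H).
\end{equation}

Let $s_i$ be the automorphism exchanging $x_i$ and $x_{i+1}$. Let $B_i\in\TAut_n$ send $x_{i+1}$ to $e^{-x_i}x_{i+1}e^{x_i}$ and fix the other generators. We identify the prounipotent completion of $\F_n$ with $\exp(\lie_n)$ by setting $X_i=e^{x_i}$. Then \eqref{eq:artin} reads
\[
A_i=s_iB_i.
\]

\begin{definition}
A \emph{KV solution of type $(0,n+1)$} is an element $F\in\TAut_n$ such that
\begin{gather}
F(X_1\cdots X_n)=e^{x_1+\cdots+x_n},\tag{KVI}\label{KVI}\\
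J(F)=\tr\Bigl(h(x_1+\cdots+x_n)-\sum_ih(x_i)\Bigr)\tag{KVII}\label{KVII}
\end{gather}
for some $h\in z^2\K[[z]]$, called its \emph{Duflo function}. A solution with $n=2$ is \emph{symmetric} if
\[
F=e^{-\mathbf t/2}F^{2,1}B_1,\qquad\text{where }\mathbf t=(x_2,x_1)\in\tder_2\text{ and }F^{2,1}=s_1Fs_1.
\]
\end{definition}

\begin{lemma}\label{lem:J}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $\gamma\in\exp(\ib_n^+)$, the restriction $\Ad_\gamma$ to $\lie_n$ of conjugation by $\gamma$ is tangential, and $J(\Ad_\gamma)=0$. Also $J(B_i^{-1})=0$.
\item Let $\rho\colon\ass_m\to\ass_n$ be an algebra map. If $u\in\tder_m$ and $v\in\tder_n$ satisfy $v\rho=\rho u$ and $j(v)=\rho j(u)$, then $e^v\rho=\rho e^u$ and $J(e^{\pm v})=\rho J(e^{\pm u})$. In particular, $J$ commutes with permuting the generators and with adjoining a fixed generator.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\lie_n$, the derivation $\ad t_{0i}$ has $a_k=-x_i$ for $k\neq i$. For $i,k\geq1$, the derivation $\ad t_{ik}$ has $a_i=x_k$ and $a_k=x_i$. The derivation $\log B_i$ has $a_{i+1}=x_i$. All remaining components vanish, so $j=0$ in each case. By \eqref{eq:cocycle} the kernel of $j$ is a closed Lie subalgebra, and by \eqref{eq:J} the Jacobian vanishes on its exponential.

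(b) We have $v^k\rho=\rho u^k$ for all $k$. Substitute this into the exponential series and into \eqref{eq:J}.
\end{proof}

\section{Constructing KV solutions}\label{sec:proof}

In this section $p$ and $q$ denote parenthesizations of $01\cdots n$, and $w$ denotes a parenthesization of $1\cdots n$. We abbreviate $0(w)$ to $0w$.

\begin{construction}\label{con:F}
For $1\le i\le n$, let $p_i$ be the leftmost parenthesization of the word obtained from $01\cdots n$ by moving $i$ next to $0$. By (M1), (M2) and (M4), we have $\varphi^1_{p_i}(\beta_0^2)=e^{x_i}$. The braid $\alpha=\beta_{i-1}\cdots\beta_1$ is a morphism $p_i\to p$, and $X_i=\alpha\beta_0^2\alpha^{-1}$. So \eqref{eq:functor} gives
\[
\varphi^1_p(X_i)=\Ad_{\varphi^1(\alpha)}(e^{x_i}).
\]
By Lemma~\ref{lem:J}(a), this is a conjugate of $e^{x_i}$ inside $\exp(\lie_n)$. Hence the restriction of $\varphi^1_p$ to the free group is a tangential automorphism
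\[
F_p\in\TAut_n,\qquad F_p(X)=\varphi^1_p(X)\quad\text{for }X\in\F_n.
\]
We write $F=F_{0(12)}$.
\end{construction}

\begin{example}
Suppose the trivial braid $(01)2\to0(12)$ has value $g(t_{01},t_{12})$. Since $t_{01}+t_{02}+t_{12}$ is central in $\ib_2^+$, the automorphism $F$ conjugates $x_1$ by $g(x_1,-x_1-x_2)$, and $x_2$ by $e^{-(x_1+x_2)/2}g(x_2,-x_1-x_2)$. When $g$ is a Drinfeld associator, this is the formula of \cite{AET10}. We will not use it.
\end{example}

\subsection{The first KV equation and symmetry}

\begin{lemma}\label{lem:transport}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\gamma$ is the value of $\varphi^1$ on the trivial braid $p\to q$, then $F_q=\Ad_\gamma F_p$.
\item Let $1\le i<n$, and let $p'$ be $p$ with the labels $i$ and $i+1$ exchanged. If $\gamma$ is the value of $\varphi^1$ on $\beta_i\colon p\to p'$, then $(s_iF_ps_i)B_i=\Ad_\gamma F_p$.
\end{enumerate}
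\end{lemma}

\begin{proof}
Both statements are \eqref{eq:functor} for $X\in\F_n$. In (b), the left side of \eqref{eq:functor} is $\varphi^1_{p'}(A_iX)$. By (M1), this equals $s_iF_p(A_iX)=s_iF_ps_iB_i(X)$.
\end{proof}

\begin{lemma}\label{lem:KVI}
Each $F_{0w}$ satisfies \eqref{KVI}, and $F=e^{-\mathbf t/2}F^{2,1}B_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:cable}, the automorphism $X_1\cdots X_n$ of $0w$ is a cable of $\beta_0^2\colon01\to01$. Its value is therefore $e^{x_1+\cdots+x_n}$, by (M3) and (M4). For the second claim, take $p=0(12)$ in Lemma~\ref{lem:transport}(b). Then $\gamma=e^{t_{12}/2}$ by (M4), so $\Ad_\gamma=e^{\mathbf t/2}$.
\end{proof}

\subsection{The second KV equation}

\begin{lemma}\label{lem:invariance}
The element $c_n=J(F_p^{-1})\in\cyc_n$ does not depend on $p$, and $A_i\cdot c_n=c_n$ for $1\le i<n$.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle} and Lemma~\ref{lem:J}(a), we have $J(F_p^{-1}\Ad_\gamma^{-1})=J(F_p^{-1})$ for every $\gamma\in\exp(\ib_n^+)$. Now invert the two identities of Lemma~\ref{lem:transport} and apply $J$. The first gives $J(F_q^{-1})=J(F_p^{-1})$. The second gives
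\[
c_n=J\bigl(B_i^{-1}\,(s_iF_p^{-1}s_i)\bigr)=B_i^{-1}s_i\cdot c_n=A_i^{-1}\cdot c_n.\qedhere
\]
\end{proof}

For group-like elements $U$ and $V$, let $c(U,V)$ be the result of substituting $\log U$ and $\log V$ for $x_1$ and $x_2$ in $c_2$. Because of the trace, $c(U,V)$ is unchanged when $U$ and $V$ are conjugated by the same element.

\begin{lemma}\label{lem:strand}
For $n\geq1$ we have $c_{n+1}=c_n+c(X_1\cdots X_n,X_{n+1})$.
\end{lemma}

\begin{proof}
By (M2) and (M4), the automorphism $F_{(01)2}$ fixes $x_1$. So $F_{(01)2}=e^u$ with $u=(0,a)$. Define $\rho\colon\ass_2\to\ass_{n+1}$ and $v\in\tder_{n+1}$ by
\[
\rho(x_1)=x_1+\cdots+x_n,\qquad\rho(x_2)=x_{n+1},\qquad v=(0,\dots,0,\rho(a)).
\]
Then $v\rho=\rho u$. Also $j(v)=\rho j(u)$, since $\partial_{n+1}\rho=\rho\partial_2$. Thus Lemma~\ref{lem:J}(b) applies.

Choose any $w$, and let $G\in\TAut_{n+1}$ be the extension of $F_{0w}$ which fixes $x_{n+1}$. The object $p=(0w)(n{+}1)$ arises in two ways: from $0w$ by adding a strand, and from $(01)2$ by cabling strand $1$. By (M2), the first description gives
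\[
F_p(X_i)=G(X_i)=e^vG(X_i)\qquad(i\le n),
\]
as $e^v$ fixes $x_1,\dots,x_n$. By (M3) and \eqref{eq:cable}, the second gives
\[
F_p(X_{n+1})=\rho\bigl(e^u(X_2)\bigr)=e^v(X_{n+1})=e^vG(X_{n+1}).
\]
Hence $F_p=e^vG$, and
\[
c_{n+1}=J(G^{-1}e^{-v})=J(G^{-1})+G^{-1}\cdot J(e^{-v})=c_n+G^{-1}\rho(c_2).
\]
Finally, $G^{-1}\rho$ sends $X_1$ to $X_1\cdots X_n$ by Lemma~\ref{lem:KVI}, and it sends $X_2$ to $X_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:solve}
There is a series $h\in z^2\K[[z]]$ such that
\[
c(X_1,X_2)=\tr\bigl(h(x_1)+h(x_2)-h(\log X_1X_2)\bigr).
\]
\end{lemma}

\begin{proof}
Invariance of $c_2$ under $A_1$ says that $c(U,V)=c(V,V^{-1}UV)=c(V,U)$. Invariance of $c_3=c(X_1,X_2)+c(X_1X_2,X_3)$ under $A_2$ says that
\[
c(U,V)+c(UV,W)=c(U,W)+c(UW,W^{-1}VW).
\]
Conjugating the arguments of the last term by $W$, we get
\begin{equation}\label{eq:functional}
c(WU,V)-c(U,V)=c(UV,W)-c(U,W).
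\end{equation}
A Jacobian has no constant term, so $c(1,1)=0$. Taking $U=V=1$ now gives $c(W,1)=0$, and hence $c(1,W)=0$.

A cyclic word which contains $x_2$ exactly once has the form $\tr(x_1^kx_2)$. So the part of $c_2$ that is linear in $x_2$ equals $-\tr(h'(x_1)x_2)$ for a unique $h\in z\K[[z]]$. Since $c(1,W)=0$, we have $h\in z^2\K[[z]]$.

Put $U=e^{tx_1}$, $V=e^{x_2}$ and $W=e^{\varepsilon x_1}$ in \eqref{eq:functional}, and write $Y=e^{tx_1}e^{x_2}$. In each degree, both sides are polynomials in $t$ and $\varepsilon$. The coefficient of $\varepsilon$ gives
\[
\frac{d}{dt}\,c(e^{tx_1},e^{x_2})=\tr\bigl(h'(tx_1)x_1-h'(\log Y)x_1\bigr)=\frac{d}{dt}\tr\bigl(h(tx_1)-h(\log Y)\bigr).
\]
The second equality holds because $\dot Y=x_1Y$ and $\frac{d}{dt}\tr\psi(Y)=\tr(\psi'(Y)\dot Y)$ for any power series $\psi$ in $Y-1$; take $\psi=h\circ\log$. Integrating from $t=0$ to $t=1$ and using $c(1,e^{x_2})=0$ proves the lemma.
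\end{proof}

\begin{theorem}\label{thm:main}
Let $(\varphi^1,\varphi)\colon\PaB_\K^1\to\CD^+$ be a moperad homomorphic expansion with $\mu=1$. Then $F=F_{0(12)}$ is a symmetric KV solution of type $(0,2+1)$. More generally, for every parenthesization $w$ of $1\cdots n$ with $n\geq2$, the automorphism $F_{0w}$ is a KV solution of type $(0,n+1)$ with the same Duflo function as $F$.
\end{theorem}

\begin{proof}
By Construction~\ref{con:F} and Lemma~\ref{lem:KVI}, only \eqref{KVII} remains. Lemmas~\ref{lem:strand} and~\ref{lem:solve} give, by induction on $n$,
\[
J(F_{0w}^{-1})=c_n=\tr\Bigl(\sum_ih(x_i)-h(\log X_1\cdots X_n)\Bigr).
\]
By \eqref{eq:cocycle}, we have $J(F_{0w})=-F_{0w}\cdot c_n$. The automorphism $F_{0w}$ fixes each $\tr h(x_i)$ because it is tangential, and it sends $\log X_1\cdots X_n$ to $x_1+\cdots+x_n$ by \eqref{KVI}. This is \eqref{KVII}.
\end{proof}

\begin{remark}
The proof uses only (M1)--(M4), and the statement about $F$ needs them only in arities at most $3$. A Drinfeld associator with $\mu=1$ defines an operad map $\PaB\to\CD$ \cite{Dr,BN98}, and calling the leftmost strand $0$ gives functors with these four properties. So the argument also reproves \cite[Theorem~4]{AET10}.
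\end{remark}

\section{Operadic composition of KV solutions}\label{sec:operad}

It remains to express the $F_{0w}$ in terms of $F$. We first recall the operadic structure on $\TAut$.

An element $G\in\TAut_m$ can be written uniquely as $G(x_k)=g_kx_kg_k^{-1}$, where $\log g_k$ has no linear term in $x_k$. We call the $g_k$ its \emph{normalized conjugators}. For disjoint sets of labels $I_1,\dots,I_m$, put $x_{I_k}=\sum_{a\in I_k}x_a$. The automorphism $G^{I_1,\dots,I_m}$ conjugates $x_a$ by $g_k(x_{I_1},\dots,x_{I_m})$ for $a\in I_k$, and fixes any other generators. This agrees with the usual definition by substitution in $u=\log G=(a_1,\dots,a_m)$, because the normalized conjugators of $e^{tu}$ solve $\dot g_k=u(g_k)-g_ka_k$, and this equation is preserved by the substitution. For $H\in\TAut_r$, the partial composition of \cite{AKKN18,DHLRS} is
\[
G\circ_iH=G^{1,\dots,i-1,\,\{i,\dots,i+r-1\},\,i+r,\dots,m+r-1}\,H^{i,\dots,i+r-1}.
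\]

Let $w=(w_1w_2)$, where $w_1$ has labels $I_1=\{1,\dots,m\}$ and $w_2$ has labels $I_2=\{m+1,\dots,n\}$. Let $G_k\in\TAut_n$ act as $F_{0w_k}$ on the generators indexed by $I_k$, and fix the others.

\begin{theorem}\label{thm:operad}
We have
\[
F_{0w}=F^{I_1,I_2}G_1G_2=(F\circ_2F_{0w_2})\circ_1F_{0w_1}.
\]
Consequently, $F_{0w}$ is the composite of copies of $F$ along the binary tree $w$, and the solutions $F_{0w}$ form the non-symmetric operad generated by $F$.
\end{theorem}

\begin{proof}
The second equality is the definition of $\circ_i$, since $G_1$ and $G_2$ commute. The last assertion follows from the formula by induction, starting from $F_{01}=\id$. We prove the first equality.

Let $\{k,l\}=\{1,2\}$. Let $\alpha_k\colon(0k)l\to0(12)$ be the trivial braid if $k=1$, and $\beta_1$ if $k=2$. The element $z_k=t_{0l}+t_{12}$ commutes with $x_k$ and spans a complement of the ideal $\lie_2$ in $\ib_2^+$. So we can write
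\[
\varphi^1(\alpha_k)=f_ke^{\lambda_kz_k},\qquad f_k\in\exp(\lie_2),\quad\lambda_k\in\K,
\]
and Construction~\ref{con:F} gives $F(x_k)=f_kx_kf_k^{-1}$. Deleting strand $l$ kills $x_l$ and $z_k$, and turns $\alpha_k$ into an identity morphism. Hence $f_k|_{x_l=0}=1$, so $f_1$ and $f_2$ are the normalized conjugators of $F$.

Now cable the strands $1$ and $2$ by $w_1$ and $w_2$. This turns $\alpha_k$ into a morphism $\hat\alpha_k\colon(0w_k)w_l\to0w$. By (M3),
\[
\varphi^1(\hat\alpha_k)=f_k(x_{I_1},x_{I_2})\,e^{\lambda_k\hat z_k},\qquad
\hat z_k=\sum_{b\in I_l}\Bigl(t_{0b}+\sum_{a\in I_k}t_{ab}\Bigr).
\]
The relations of $\ib_n^+$ show that $\hat z_k$ commutes with $x_a$ for all $a\in I_k$.

If $a$ is the $r$th element of $I_k$, then $X_a=\hat\alpha_kX_r\hat\alpha_k^{-1}$. This is trivial for $k=1$. For $k=2$ we have $\hat\alpha_2=P_1\cdots P_{n-m}$ with $P_i=\beta_{m+i-1}\cdots\beta_i$. By \eqref{eq:artin}, the factors with $i>r$ commute with $X_r$, the factor $P_r$ conjugates $X_r$ to $X_{m+r}$, and the factors with $i<r$ commute with $X_{m+r}$.

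By (M1)--(M3), the value of $X_r$ at the object $(0w_k)w_l$ is $G_k(X_a)$. It involves only generators indexed by $I_k$, so it commutes with $\hat z_k$. Therefore \eqref{eq:functor} gives
\[
F_{0w}(X_a)=f_k(x_{I_1},x_{I_2})\,G_k(X_a)\,f_k(x_{I_1},x_{I_2})^{-1}=F^{I_1,I_2}G_1G_2(X_a).\qedhere
\]
\end{proof}

\end{document}
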